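\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{restateA}{Theorem~\ref{main}}
\newtheorem*{restateB}{Theorem~\ref{comm}}
\newtheorem*{restateC}{Corollary~\ref{iso}}
\numberwithin{equation}{section}

\title{\em Detecting irreducibility of a free group endomorphism by counting lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutanguha proved that an injective free group endomorphism whose image lies in no proper free factor is irreducible and atoroidal exactly when, in its mapping torus, every finitely generated noncyclic subgroup of Euler characteristic zero has finite index. We give a short proof. A Mayer--Vietoris sequence replaces the Feighn--Handel theorem, and a count of the lifts of an edge replaces the theory of subgroups that carry a lamination. We also recover the resulting commensurability invariant and, without using surfaces or 3-manifolds, the group invariance of irreducibility.
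\end{abstract}
\maketitle

\section{Introduction}

A 3-manifold may fiber over the circle in many ways. By Thurston's hyperbolization theorem \cite{Thu82}, if one of the {\it monodromies} is pseudo-Anosov, then all of them are. Likewise, a single group may be the {\it mapping torus} $F*_\phi$ of many injective endomorphisms $\phi$ of free groups $F$, and one would like to know which properties these endomorphisms share.

Mutanguha \cite{Mut21} showed that being {\it irreducible} and {\it atoroidal} can be read from the subgroups of the mapping torus. The purpose of this note is to give a simpler proof of that theorem. Call an injective endomorphism {\it minimal} if no proper free factor contains its image; the other terms are defined in Section~\ref{defs}.

\begin{restateA}
A minimal injective endomorphism $\phi:F\to F$ is irreducible and atoroidal if and only if $[F*_\phi:H]<\infty$ for every finitely generated noncyclic subgroup $H$ with $\chi(H)=0$.
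\end{restateA}

We also prove the two invariance statements that are deduced from it in \cite{Mut21}. The first is immediate. The second needs a separate argument for monodromies that are not atoroidal.

\begin{restateB}
If two minimal injective endomorphisms have commensurable mapping tori and one of them is irreducible and atoroidal, then so is the other.
\end{restateB}

\begin{restateC}
If two minimal injective endomorphisms have isomorphic mapping tori and one of them is irreducible, then so is the other.
\end{restateC}

The corollary settled a question of Dowdall--Kapovich--Leininger \cite[Question~1.4]{DKL17}, who had treated atoroidal automorphisms arising from one component of the BNS-invariant. Further invariants of this kind were recently found by Dowdall--Guerch--Gupta--Mutanguha--Uyanik \cite{DGGMU}.

The original proof of Theorem~\ref{main} rests on two substantial results. The first is the presentation of finitely generated subgroups that underlies the coherence theorem of Feighn--Handel \cite[Proposition~2.3]{FH99}. It shows that $H$ is the mapping torus of a finitely generated subgroup $K\le F$. The second is the classification of such invariant subgroups $K$ \cite[Proposition~5.4]{Mut20}. That classification extends to endomorphisms a theorem of Bestvina--Feighn--Handel on subgroups carrying a leaf of the attracting lamination \cite[Proposition~2.4]{BFH97}, and it involves building train track maps on the Stallings graphs of the images $\phi^i(F)$. The later work of Andrew--Bering--Kapovich--Vidussi on two-generator subgroups \cite{ABKV} also goes through \cite{FH99} and \cite{BFH97}.

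We use neither result. For the first, we take $K$ to be generated by the forward orbits of finitely many elements. Then $H_1(K;\mathbb Q)$ is a finitely generated $\mathbb Q[z]$-module of rank $-\chi(H)$, so $\chi(H)=0$ forces the free group $K$ to have finite rank. This is a one-sided form of Milnor's computation for infinite cyclic covers \cite{Mil68}.

For the second, we lift a train track map to the cover corresponding to $H\cap F$. The lift is injective on the fibers of this cover, whether or not $\phi$ is surjective. Hence the number of lifts of an edge whose $k$-th image lies in a fixed finite subgraph can only decrease with $k$. Once this number stabilizes, the lifts being counted make up the whole cover, which is therefore finite. This count appears to be new. It needs no laminations, bounded cancellation or subgroup separability. Apart from textbook facts, the only result quoted in the proofs of Theorems~\ref{main} and~\ref{comm} is the existence of train track representatives \cite{BH92}, on which the original proof also depends.

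In \cite{Mut21}, the remaining case of Corollary~\ref{iso} is handled by realizing the monodromy as a pseudo-Anosov homeomorphism and applying 3-manifold theory. We instead detect reducibility by a relative cohomological dimension, using a theorem of Dicks--Dunwoody.

\medskip
\noindent{\bf Outline.} Section~\ref{defs} identifies the subgroups of Euler characteristic zero and recalls train tracks. Section~\ref{ator} gives the count and proves Theorems~\ref{main} and~\ref{comm}. Section~\ref{tor} is needed only for Corollary~\ref{iso}.

\section{Definitions and Preliminaries}\label{defs}

Throughout, $F$ and $F'$ denote nonabelian free groups of finite rank, and all endomorphisms are injective. The {\bf mapping torus} of $\phi:F\to F$ is
\[ G=F*_\phi=\langle\, F,t \mid t^{-1}yt=\phi(y)\text{ for all }y\in F\,\rangle .\]
Let $p:G\to\mathbb Z$ send $F$ to $0$ and $t$ to $1$. Its kernel is the increasing union of the subgroups $t^jFt^{-j}$, $j\ge0$.

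A {\bf free factor system} consists of the conjugacy classes of nontrivial subgroups $A_1,\dots,A_k$ with $F=A_1*\cdots*A_k*B$ and $k\ge1$. It is {\bf proper} unless $A_1=F$. We call $\phi$ {\bf reducible} if there is a proper free factor system with $\phi(A_i)$ conjugate into $A_{i+1}$ for all $i$ modulo $k$, and {\bf irreducible} otherwise. We call $\phi$ {\bf atoroidal} if no positive power of it fixes a nontrivial conjugacy class. In that case the elements $\phi^j(y)$, $j\ge0$, are pairwise nonconjugate whenever $y\neq1$, so their cyclically reduced lengths tend to infinity.

Let $s=t^nx$ with $n\ge1$ and $x\in F$, and define $\theta:F\to F$ by
\[\theta(y)=s^{-1}ys=x^{-1}\phi^n(y)x.\]
Suppose $K\le F$ satisfies $\theta(K)\le K$, and put $H=\langle K,s\rangle$. Every element of the abstract mapping torus $K*_\theta$ has the form $s^iys^{-j}$ with $y\in K$ and $i,j\ge0$, and its image in $G$ lies in $\ker p$ only if $i=j$. It follows that
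\begin{equation}\label{normal}
H\cong K*_\theta\qquad\text{and}\qquad H\cap F=\bigcup_{j\ge0}\theta^{-j}(K).
\end{equation}
As in \cite{ABKV}, we call $H$ a {\bf sub-mapping torus} if $K$ is nontrivial and finitely generated. We keep the notation $K,s,n,x,\theta$ whenever one is given. A sub-mapping torus is noncyclic, since $p$ is neither trivial nor injective on it. It is the fundamental group of a finite aspherical complex of Euler characteristic zero, namely the mapping torus of a map of a rose.

The {\bf Euler characteristic} of a group is $\chi(H)=\sum_i(-1)^i\dim H_i(H;\mathbb Q)$. This equals the Euler characteristic of any finite $K(H,1)$, so it agrees with the definition used in \cite{Mut21}. The next proof shows that the sum is finite for all finitely generated $H\le G$.

\begin{lem}\label{euler}
A finitely generated noncyclic subgroup $H\le G$ with $\chi(H)=0$ is conjugate to a sub-mapping torus.
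\end{lem}
\begin{proof}
If $p(H)=0$, then $H$ is conjugate into $F$, so it is free of rank at least $2$ and $\chi(H)<0$. Thus $p(H)=n\mathbb Z$ with $n\ge1$, and $H=\langle a_1,\dots,a_r,s\rangle$ with $s=t^nx$ and $a_1,\dots,a_r,x\in\ker p$. After conjugating by a power of $t$, we may assume $a_1,\dots,a_r,x\in F$. Let
\[K=\langle\,\theta^j(a_i) : 1\le i\le r,\ j\ge0\,\rangle\le F.\]
Then $H\cong K*_\theta$ by (\ref{normal}), and $K\ne1$ because $H$ is not cyclic. The vector space $V=H_1(K;\mathbb Q)$ is a finitely generated $\mathbb Q[z]$-module, with $z$ acting as $\theta_*$. So $V\cong\mathbb Q[z]^d\oplus V_0$ for a finite-dimensional module $V_0$. As $K$ is free, the Mayer--Vietoris sequence of the HNN extension gives $H_i(H;\mathbb Q)=0$ for $i\ge3$ and an exact sequence
\[0\to H_2(H;\mathbb Q)\to V\xrightarrow{\,z-1\,}V\to H_1(H;\mathbb Q)\to\mathbb Q\to0 .\]
Hence $\chi(H)=\dim\ker(z-1)-\dim\coker(z-1)=-d$. Therefore $d=0$, the space $V$ is finite-dimensional, and the free group $K$ has finite rank.
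\end{proof}

Let $\Gamma$ be a finite connected graph without vertices of valence one, with $\pi_1(\Gamma)$ identified with $F$. A {\bf train track representative} of $\phi$ is a map $f:\Gamma\to\Gamma$ that sends vertices to vertices and induces $\phi$ up to an inner automorphism, such that $f^j(e)$ is a nontrivial immersed edge path for every edge $e$ and every $j\ge1$. It is {\bf irreducible} if, for all edges $e$ and $e'$, some $f^j(e)$ crosses $e'$.

\begin{thm}[{\cite[Theorem~1.7]{BH92}}]\label{tt}
Every irreducible endomorphism has an irreducible train track representative.
\end{thm}

Bestvina--Handel state this for automorphisms; for endomorphisms, see \cite{DV96} and \cite[Theorem~2.8]{Mut20}.

A {\bf turn} is an unordered pair of half-edges at a vertex. It is {\bf taken} if some path $f^j(e)$ crosses it. Two half-edges at a vertex are {\bf linked} if a chain of taken turns joins them. The next lemma is well known \cite[Proposition~4.1]{Kap14}, \cite[Proposition~B.2]{DKL15}, \cite[Corollary~2.9]{Mut20}, and its idea goes back to \cite[Proposition~4.5]{BH92}. We include the proof.

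\begin{lem}\label{clean}
Let $f:\Gamma\to\Gamma$ be an irreducible train track representative of an irreducible and atoroidal endomorphism $\phi$. Then any two half-edges at a vertex are linked. For all large $j$, every path $f^j(e)$ crosses every edge and every taken turn.
\end{lem}
\begin{proof}
Form a graph $\Gamma'$ by splitting each vertex of $\Gamma$ into one vertex for each class of linked half-edges. The paths $f^j(e)$ remain paths in $\Gamma'$, and $f$ sends taken turns to taken turns, so $f$ induces a map $f':\Gamma'\to\Gamma'$. These immersed paths have unbounded length because $\phi$ is atoroidal. Hence $\Gamma'$ is not a forest.

As $\Gamma$ is obtained from $\Gamma'$ by identifying vertices, the noncontractible components of $\Gamma'$ define a free factor system of $F$. Since $\phi$ is injective, $f'$ maps each such component into such a component, and so it permutes some of them cyclically. By irreducibility of $\phi$, this cycle is a single component that carries all of $F$. That component contains every edge, as $\Gamma$ has no vertex of valence one. So $\Gamma'$ is connected and has the same rank and edges as $\Gamma$. Comparing Euler characteristics shows that no vertex was split.

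Let $d$ be the period of the irreducible transition matrix of $f$. The edges fall into $d$ classes that $f$ permutes cyclically, and each $f^j(e)$ stays in one class. Linked half-edges therefore lie in the same class, and $d=1$ because $\Gamma$ is connected. So the matrix is primitive: for all large $j$, every $f^j(e)$ crosses every edge $e'$. Then $f^{j+i}(e)$ crosses all turns crossed by $f^i(e')$, and there are only finitely many turns.
\end{proof}

\section{Atoroidal Monodromies}\label{ator}

The following proposition contains the count described in the introduction.

\begin{prop}\label{count}
If $\phi$ is irreducible and atoroidal, then every sub-mapping torus $H=\langle K,s\rangle$ has finite index in $G$.
\end{prop}
\begin{proof}
Let $L=H\cap F$. It is enough to show that $[F:L]$ is finite. Indeed, $H$ then meets each $s^jFs^{-j}=t^{nj}Ft^{-nj}$ in a subgroup of that same index, and these groups increase to $\ker p$, so $[G:H]\le n[F:L]$.

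Take $f:\Gamma\to\Gamma$ from Theorem~\ref{tt}. By Lemma~\ref{clean}, there is a power $g=f^{nm}$ such that every path $g(e)$ crosses every edge and every taken turn. Put $\Theta=\theta^m$. Then $\Theta(K)\le K\le L$, and $\Theta^{-1}(L)=L$ because $s\in H$.

Lift $g$ to a map $\tilde g$ of the universal cover $\tilde\Gamma$ with $\tilde g(y\cdot u)=\Theta(y)\cdot\tilde g(u)$ for all $y\in F$ and $u\in\tilde\Gamma$. It descends to a map $\hat g$ of the connected cover $\hat\Gamma=L\backslash\tilde\Gamma$. {\it The map $\hat g$ is injective on each fiber of $\hat\Gamma\to\Gamma$}: if $\tilde g(y\cdot u)\in L\cdot\tilde g(u)$, then $\Theta(y)\in L$, and so $y\in L$.

Let $C\subset\hat\Gamma$ be the finite subgraph traced by based loops representing a finite generating set of $K$. For $k\ge0$, set
\[S_k=\{\text{edges }\hat e\text{ of }\hat\Gamma\ :\ \hat g^k(\hat e)\subset C\},\]
and let $S_k(e)$ consist of the edges in $S_k$ that lie over the edge $e$ of $\Gamma$.

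\begin{claim*} Every $S_k$ is nonempty. \end{claim*}

Let $\sigma$ be a loop in $\hat\Gamma$, with $\ell$ edges say, that represents a nontrivial $y\in K$. The loop $\hat g^j(\sigma)$ is a concatenation of $\ell$ immersed paths of the form $\hat g^j(\hat e)$. Tightening it to an immersed loop leaves one subpath, possibly trivial, of each. The tightened loop represents $\Theta^j(y)\in K$, so it lies in $C$. Its length tends to infinity with $j$ because $\phi$ is atoroidal. Thus $C$ contains arbitrarily long subpaths of paths $\hat g^j(\hat e)$ with $j\ge k$. Each such $\hat g^j(\hat e)$ is a concatenation of $\hat g^k$-images of edges. These images have bounded length, so a long enough subpath contains one of them entirely. This proves the claim.

\begin{claim*} For large $k$, the set $S_k$ is finite and contains every edge of $\hat\Gamma$. \end{claim*}

Fix an occurrence of an edge $e'$ in a path $g(e)$, and send each lift $\hat e$ of $e$ to the edge in the same position of $\hat g(\hat e)$. Since $\hat g$ is injective on fibers, this defines an injection
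\begin{equation}\label{inj}
S_{k+1}(e)\hookrightarrow S_k(e').
\end{equation}
Every $e'$ occurs in every $g(e)$, and $C$ is finite. Therefore
\[\infty>\max_e|S_0(e)|\ge\min_e|S_0(e)|\ge\max_e|S_1(e)|\ge\min_e|S_1(e)|\ge\cdots .\]
This sequence is eventually constant. So for large $k$ all the maps (\ref{inj}) are bijections.

Fix such a $k$. Suppose $\hat a\hat b$ is a two-edge path in $\hat\Gamma$ with $\hat a\in S_k$ whose projection $ab$ crosses a taken turn. Then $ab$ is a subpath of $g(e)$ for a suitably oriented edge $e$. As (\ref{inj}) is onto for this occurrence of $a$, there is an edge $\hat e\in S_{k+1}(e)$ such that $\hat g(\hat e)$ has $\hat a$ in that position. By uniqueness of lifts, the next edge of $\hat g(\hat e)$ is $\hat b$. Hence $\hat b\in S_k$.

Any two half-edges at a vertex of $\Gamma$ are linked. It follows that if $S_k$ contains one edge at a vertex of $\hat\Gamma$, then it contains all of them. Since $S_k$ is nonempty and $\hat\Gamma$ is connected, the second claim holds. So $\hat\Gamma$ is a finite graph, and $[F:L]$ is finite.
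\end{proof}

For the converse we use the same subgroups as \cite{Mut21}.

\begin{lem}\label{factor}
If $\phi$ is minimal and $H=\langle A,s\rangle$ is a sub-mapping torus with $A$ a proper free factor of $F$, then $H$ has infinite index in $G$.
\end{lem}
\begin{proof}
If $P$ is a proper free factor of $F$, then $P\cap\phi(F)$ is a free factor of $\phi(F)$ by the Kurosh subgroup theorem. So $\phi^{-1}(P)$ is a free factor of $F$, and it is proper by minimality. The groups $\theta^{-j}(A)$ thus form an increasing chain of proper free factors. Each strict inclusion raises the rank, so the chain stabilizes. By (\ref{normal}), $H\cap F$ is a proper free factor, and so it has infinite index in $F$.
\end{proof}

\begin{thm}\label{main}
A minimal injective endomorphism $\phi:F\to F$ is irreducible and atoroidal if and only if $[F*_\phi:H]<\infty$ for every finitely generated noncyclic subgroup $H$ with $\chi(H)=0$.
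\end{thm}
\begin{proof}
Lemma~\ref{euler} and Proposition~\ref{count} give the forward direction. Conversely, if $\phi$ is reducible, then $\phi^k(A_1)\le xA_1x^{-1}$ for some $x\in F$, and $\langle A_1,t^kx\rangle$ is a sub-mapping torus of infinite index by Lemma~\ref{factor}. If $\phi^n(a)=xax^{-1}$ with $a\ne1$ and $n\ge1$, then the sub-mapping torus $\langle a,t^nx\rangle\cong\mathbb Z^2$ has infinite index, because $F$ is not virtually abelian.
\end{proof}

\begin{thm}\label{comm}
If two minimal injective endomorphisms have commensurable mapping tori and one of them is irreducible and atoroidal, then so is the other.
\end{thm}
\begin{proof}
It suffices to check that the subgroup condition in Theorem~\ref{main} holds for a mapping torus $G$ if and only if it holds for a given finite index subgroup $G_0$. It clearly passes from $G$ to $G_0$. If it fails for $G$, then $G$ has a sub-mapping torus $H$ of infinite index by Lemma~\ref{euler}. The group $H\cap G_0$ has infinite index in $G_0$. It corresponds to a finite cover of a finite $K(H,1)$, so it is finitely generated with Euler characteristic zero. It is noncyclic because $p$ is neither trivial nor injective on it. So the condition fails for $G_0$.
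\end{proof}

\section{Toroidal Monodromies}\label{tor}

It remains to treat irreducible endomorphisms that have a periodic nontrivial conjugacy class. We use two standard facts about free groups.
\begin{itemize}
\item[(a)] A nonempty set of nontrivial conjugacy classes is carried by a unique smallest free factor system \cite[Section~2.6]{BFH00}.
\item[(b)] An automorphism of $F$ that maps a finitely generated subgroup into itself maps it onto itself \cite[Lemma~6.0.6]{BFH00}.
\end{itemize}
The first lemma also follows from the hyperbolicity theorem of \cite{Mut20}. We give a direct proof, whose last step is that of \cite[Lemma~2.4]{Mut20}.

\begin{lem}\label{onto}
If $\phi$ is irreducible and not atoroidal, then it is an automorphism.
\end{lem}
\begin{proof}
Let $\mathcal C$ be a periodic orbit of nontrivial conjugacy classes, and let $\mathcal A$ be the smallest free factor system carrying it. By the Kurosh subgroup theorem, the nontrivial $\phi$-preimages of conjugates of factors of $\mathcal A$ form a free factor system, which also carries $\mathcal C$. So $\phi$ maps each factor of $\mathcal A$ into a conjugate of a factor of $\mathcal A$. Some factors are then permuted cyclically, and irreducibility gives $\mathcal A=\{F\}$.

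Let $\Sigma_j$ be the core of the cover of a fixed rose corresponding to $\phi^j(F)$. The isomorphism $\phi^j:F\to\pi_1(\Sigma_j)$ takes $\mathcal C$ to a family of immersed loops. These loops cover $\Sigma_j$, since no proper free factor system carries $\mathcal C$. Their total length does not depend on $j$, since $\phi$ permutes $\mathcal C$. So the graphs $\Sigma_j$ have boundedly many edges, and $\phi^i(F)$ is conjugate to its subgroup $\phi^j(F)$ for some $i<j$. By (b) the two groups are equal. As $\phi$ is injective, it is surjective.
\end{proof}

For a nonempty set $\Omega$ with a group action, let $\Delta(\Omega)$ be the {\bf augmentation module}, the kernel of the map $\mathbb Z\Omega\to\mathbb Z$ that sends each point to $1$. We need the following case of the relative Stallings--Swan theorem; see also \cite[Theorem~3.4]{JLS}.

\begin{thm}[{\cite[Theorems~IV.4.8 and~IV.4.11]{DD89}}]\label{dd}
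If $\Omega$ is an $F$-set and $\Delta(\Omega)$ is a projective $\mathbb ZF$-module, then $F$ is the free product of a free group and the stabilizers of some complete set of orbit representatives in $\Omega$.
\end{thm}

Call a proper subgroup $H<G$ {\bf reducing} if it is finitely generated and noncyclic, $\chi(H)=0$, and $\Ext^2_{\mathbb ZG}(\Delta(G/H),N)=0$ for all $\mathbb ZG$-modules $N$. The last condition says that the pair $(G,H)$ has cohomological dimension at most $2$. The definition refers only to the abstract group $G$.

\begin{prop}\label{reducing}
If $\phi$ is minimal and reducible, then $G$ has a reducing subgroup. If $\phi$ is an automorphism and $G$ has a reducing subgroup, then $\phi$ is reducible.
\end{prop}
\begin{proof}
Suppose $\phi$ is minimal and is reduced by $A_1,\dots,A_k$. Represent $\phi$ by a cellular map of a graph that cyclically permutes disjoint connected subgraphs with fundamental groups $A_1,\dots,A_k$. Its mapping torus $X$ is an aspherical $2$-complex with fundamental group $G$. The mapping torus of the restriction to these subgraphs is a connected subcomplex $Y$. By (\ref{normal}), inclusion identifies $\pi_1(Y)$ with a sub-mapping torus $H=\langle A_1,t^kx\rangle$, which is proper by Lemma~\ref{factor}.

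The preimage $\tilde Y$ of $Y$ in the contractible universal cover $\tilde X$ has simply connected components, indexed by $G/H$. So the only homology of the free chain complex $C_2\to C_1\to C_0$ of $(\tilde X,\tilde Y)$ is $\Delta(G/H)$, in degree $1$. The kernel $Z_1$ of the surjection $C_1\to C_0$ is projective, and $0\to C_2\to Z_1\to\Delta(G/H)\to0$ is a projective resolution. Hence $H$ is reducing.

Now suppose $\phi$ is an automorphism and $H$ is reducing, and write $\Delta=\Delta(G/H)$. We adapt Fel'dman's argument for the cohomological dimension of an extension (see \cite[Theorem~5.5]{Bie81}). By Lemma~\ref{euler}, we may assume $H=\langle K,t^nx\rangle$ is a sub-mapping torus. By (b) and (\ref{normal}), $\theta(K)=K=H\cap F$. So $F$ has $n$ orbits on $G/H$, represented by the cosets $t^{-i}H$ for $0\le i<n$, with stabilizers $\phi^i(K)$. These are free groups of finite rank. Thus $\mathbb Z[G/H]$ and $\mathbb Z$, and hence $\Delta$, are $\mathbb ZF$-modules of type $FP_\infty$. In particular, $\Ext^1_{\mathbb ZF}(\Delta,-)$ commutes with direct sums.

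Given a $\mathbb ZF$-module $M$, put $N=\mathbb ZG\otimes_{\mathbb ZF}M=\bigoplus_{i\in\mathbb Z}t^iM$. The Wang sequence of $G=F\rtimes\langle t\rangle$ contains
\[\Ext^1_{\mathbb ZF}(\Delta,N)\xrightarrow{\,t-1\,}\Ext^1_{\mathbb ZF}(\Delta,N)\longrightarrow\Ext^2_{\mathbb ZG}(\Delta,N)=0 .\]
Here $t$ shifts the direct summands $\Ext^1_{\mathbb ZF}(\Delta,t^iM)$ by isomorphisms, so the cokernel of $t-1$ is isomorphic to $\Ext^1_{\mathbb ZF}(\Delta,M)$. This group therefore vanishes for all $M$, and $\Delta$ is projective over $\mathbb ZF$. By Theorem~\ref{dd}, the groups $K,\phi(K),\dots,\phi^{n-1}(K)$ define a free factor system. It is proper because $H\ne G$, and $\phi$ permutes it cyclically because $\phi^n(K)=xKx^{-1}$.
\end{proof}

\begin{cor}\label{iso}
If two minimal injective endomorphisms have isomorphic mapping tori and one of them is irreducible, then so is the other.
\end{cor}
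\begin{proof}
Let $G=F*_\phi\cong F'*_\psi$ with $\phi$ irreducible. If $\phi$ is atoroidal, apply Theorem~\ref{comm}. Otherwise $\phi$ is an automorphism by Lemma~\ref{onto}. The second part of Proposition~\ref{reducing} shows that $G$ has no reducing subgroup, and the first part then shows that $\psi$ is irreducible.
\end{proof}

\end{document}
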